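\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{thm}{section} \numberwithin{equation}{section}
\newcommand{\ga}[2]{\begin{gather}\label{#1}#2 \end{gather}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fE}{{\mathfrak E}}
\newcommand{\fX}{{\mathfrak X}}
\newcommand{\fZ}{{\mathfrak Z}}
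\newcommand{\g}{{\mathfrak g}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\sHom}{{\mathcal Hom}}
\newcommand{\sEnd}{{\mathcal End}}
\newcommand{\Det}{{\rm Det}}
\newcommand{\ks}{{\rm ks}}
\def\wt#1{\widetilde {#1}}

\begin{document}

\title{Vanishing theorem and Verlinde formula for curves with simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be an integral projective curve with singularities of types $A$, $D$, $E$, and let $\sU_{C,\,\omega}$ be the moduli variety of semistable parabolic torsion free sheaves on $C$. We prove that $\sU_{C,\,\omega}$ is Cohen--Macaulay, that its theta line bundle has no higher cohomology, and that the dimension of the space of generalized theta functions is given by the Verlinde formula (see Theorem \ref{main}).
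\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be an integral projective curve over $\C$ of arithmetic genus $g$, and let $I$ be a finite set of smooth points of $C$. Fix a rank $r$, a degree $d$ and parabolic data $\omega=(k,\{\vec n(x),\vec a(x)\}_{x\in I})$ as in \cite{SZ}. Thus $0\le a_1(x)<\cdots<a_{l_x+1}(x)<k$, and a parabolic sheaf $E$ carries a flag of quotients $Q_i(E)_x$ of $E_x$ of dimensions $r_i(x)=n_1(x)+\cdots+n_i(x)$. Let $\sU_{C,\,\omega}$ be the moduli space of semistable parabolic torsion free sheaves, with its reduced structure. Put $d_i(x)=a_{i+1}(x)-a_i(x)$ and assume that
$$\ell=\frac1r\Big(k(d+r(1-g))-\sum_{x\in I}\sum_{i=1}^{l_x}d_i(x)r_i(x)\Big)$$
is an integer. Write $\lambda$ for the determinant of cohomology and fix a smooth point $y$. For the universal sheaf $\sE$, the line bundle
$$\Theta=\lambda(\sE)^{-k}\otimes\bigotimes_{x\in I}\bigotimes_{i=1}^{l_x}(\det Q_i(\sE)_x)^{d_i(x)}\otimes(\det\sE_y)^{\ell}$$
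descends to the ample theta line bundle $\Theta_{\sU_{C,\,\omega}}$.

When $C$ is smooth, $D_g(r,d,\omega)=\dim{\rm H}^0(\sU_{C,\,\omega},\Theta_{\sU_{C,\,\omega}})$ is given by the Verlinde formula. In arbitrary rank this was first established through conformal blocks (cf.\ \cite{BL}, \cite{Fa}). Sun and Zhou \cite{SZ} gave a finite dimensional proof, completing the work of Narasimhan--Ramadas \cite{NR}, Ramadas \cite{Ra} and Sun \cite{Su1}. They also prove that ${\rm H}^1(\sU_{C,\,\omega},\Theta_{\sU_{C,\,\omega}})=0$ when $C$ has one node, so the formula remains true for such curves. For bundles with fixed determinant on nodal curves, see \cite{BF}, \cite{BG} and \cite{MY}.

The passage to a nodal curve in \cite{SZ} rests on the seminormality of $\sU_{C,\,\omega}$. For a cusp this fails already in rank one. In this article we allow any number of arbitrary simple singularities, and we treat all cohomology groups.

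\begin{thm}[See Theorem \ref{main}]\label{thm1.1}
Let $C$ be an integral projective curve with only simple singularities. Then, for all $r$, $d$ and $\omega$,
$${\rm H}^i(\sU_{C,\,\omega},\Theta_{\sU_{C,\,\omega}})=0\quad\forall\,\,i>0,$$
and the dimension of ${\rm H}^0(\sU_{C,\,\omega},\Theta_{\sU_{C,\,\omega}})$ is
$$\aligned &D_g(r,d,\omega)=(-1)^{d(r-1)}\left(\frac{k}{r}\right)^g(r(r+k)^{r-1})^{g-1}\\&\qquad\cdot\sum_{\vec v}
\frac{\exp\left(2\pi i\left(\frac{d}{r}-\frac{|\omega|}{r(r+k)}\right)\sum_{i}v_i\right)S_{\omega}\left(\exp 2\pi i\frac{\vec v}{r+k}\right)} {\prod_{i<j}\left(2\sin\pi \frac{v_i-v_j}{r+k}\right)^{2(g-1)}}.\endaligned$$
Here the sum is over the integers $0=v_r<\cdots<v_1<r+k$, the partition $\lambda_x$ has $n_i(x)$ parts equal to $k-a_i(x)$, $S_\omega=\prod_xS_{\lambda_x}$ is a product of Schur polynomials, and $|\omega|=\sum_x|\lambda_x|$.
\end{thm}

\begin{thm}[See Theorem \ref{main}]\label{thm1.2}
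For $C$ as above, $\sU_{C,\,\omega}$ is Cohen--Macaulay, and ${\rm H}^0(\sU_{C,\,\omega},\Theta_{\sU_{C,\,\omega}})$ is spanned by the determinantal sections attached to parabolic vector bundles of rank $k$. Over a versal deformation of $C$, these varieties are the fibres of a flat family whose total space has rational singularities.
\end{thm}

We do not treat reducible curves or singularities which are not simple. We also do not decide whether the scheme structure inherited from the Quot scheme is reduced.

The idea is to compare two numbers on the base $B$ of a versal deformation. The curves with given singularities have codimension $\mu$, the total Milnor number. On the other hand, we show that higher direct images of $\Theta$ vanish in degrees above the total delta invariant $\delta$. For this we resolve the determinant map to the compactified Jacobian and prove that the result is of Fano type over it. The main local input is an inequality for reflexive modules on surfaces (Proposition \ref{key}), whose sign comes from the McKay correspondence. The cone of the rank-level duality map is then a complex on $B$ which is too short to have any cohomology, except possibly at curves with $\mu\le\delta+1$. At those curves we shorten it by constructing enough theta functions from subsheaves of a general \emph{non locally free} sheaf (Proposition \ref{rank}).

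Several ingredients are borrowed. Comparing $\delta$ with a codimension is the method of Ng\^o \cite{Ng} and Arinkin \cite{Ar}. Producing theta functions from finitely many subbundles is due to Belkale \cite{Be} and Marian--Oprea \cite{MO1}, and to Oudompheng \cite{Ou} in the parabolic case. Auxiliary parabolic points are used as in \cite{NR} and \cite{SZ2}. Our local Riemann--Roch term is built from Wahl's local Euler characteristics \cite{Wa}, and our rescaling argument is modelled on the criterion of Flenner and Watanabe for graded rational singularities. The results of \cite{SZ} for smooth curves are used as input.

The article is organized as follows. Section 2 contains the local inequality, and Section 3 its consequences for moduli spaces. In Section 4 we bound cohomology on compactified Jacobians. In Section 5 we construct theta functions when $\mu\le\delta+1$. The main theorem is proved in Section 6.

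\section{An inequality for reflexive modules}

Among simple curve singularities, $\mu-\delta=0$ only for $A_1$, and $\mu-\delta=1$ only for $A_2$, $A_3$, $D_4$. For a curve, $\mu$ and $\delta$ denote the sums over its singular points.

Let $R=S/(f)$, with $S=\C[x,y]$, be a simple singularity. A matrix factorization of $f$ is a free $S$-module $P=P_0\oplus P_1$ with an odd endomorphism $Q$ such that $Q^2=f$. It defines the torsion free $R$-module $M=P_0/QP_1$, and exchanging $P_0$ and $P_1$ gives the syzygy module $\Omega M$. We write $M\simeq M'$ for isomorphism up to free summands. If $Z(Q,Q')$ denotes the even maps commuting with the factorizations, there is an exact sequence
\ga{2.1}{0\to\Hom_S(P_0,P'_1)\to Z(Q,Q')\to\Hom_R(M,M')\to0.}
The odd cohomology of $\g=\End_S(P)$, with differential $[Q,\cdot\,]$, is $\Ext^1_R(M,M)$.

We use the following form of the McKay correspondence (\cite{Kn1}, \cite{Kn2}, \cite{BFI}). There is a finite group $\mathsf G\subset{\rm GL}_2(\C)$, generated by reflections of order two and acting on $\mathsf A=\C[\zeta_1,\zeta_2]$, such that $S=\mathsf A^{\mathsf G}$ and $f=z^2$, where $z$ is the equation of the mirrors. Let $\mathsf G_0=\mathsf G\cap{\rm SL}_2(\C)$. A representation $V$ of $\mathsf G$ gives a factorization
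$$P_0=(\mathsf A\otimes V)^{\mathsf G},\quad P_1=(\mathsf A\otimes V\otimes\det)^{\mathsf G},\quad Q=z,$$
with module $M_V$, and $Z(Q,Q')=(\mathsf A\otimes V^*\otimes V')^{\mathsf G}$. After completion these are all the factorizations, also over any algebraically closed extension of $\C$. We have $M_{\mathbf 1}=R$ and $M_{\det}=0$.

Grade everything by $\deg\zeta_i=1$, let $c=\deg z$, and write $h(q)$ for Hilbert series. For $M=M_V$ and $M'=M_{V'}$, of ranks $r$ and $r'$ on every branch, put
$$\Phi_{M,M'}(q)=h_{\Hom(M,M')}-r\,h_{M'}-r'h_{M^\vee}+rr'h_R.$$

\begin{lem}\label{mckay}
The function $\Phi_{M,M'}$ is regular at $q=1$. Put $e(M,M')=\Phi_{M,M'}(1)$ and $e(M)=e(M,M)$.
\begin{itemize}
\item[(1)] $e(M)+e(M')\ge e(M,M')+e(M',M)$. Equality implies that $M\oplus\Omega M\simeq M'\oplus\Omega M'$.
\item[(2)] If $M$ is not free, then $e(M)>0$ and $\Phi'_{M,M}(1)<0$.
\item[(3)] $Z(Q,Q)$ lives in degrees $\ge0$, and the odd cohomology of $\g$ lives in degrees $<c$.
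\end{itemize}
\end{lem}

\begin{proof}
By Molien's formula, the Hilbert series of $(\mathsf A\otimes V)^{\mathsf G}$ is
$$H_V(q)=\frac1{|\mathsf G|}\sum_{\gamma\in\mathsf G}\frac{\chi_V(\gamma)}{\det(1-q\gamma)}.$$
By \eqref{2.1},
$$h_{\Hom(M,M')}=H_{V^*\otimes V'}(q)-q^cH_V(q^{-1})H_{V'\otimes\det}(q)/h_S(q^{-1}).$$
This is biadditive in $V$ and $V'$, and it vanishes if one of them is $\det$. So $\Phi_{M,M'}$ is its value at $U=V-r\cdot\mathbf 1-(\dim V-r)\det$ and at the analogous $U'$.

The rank of $M$ on a branch is the dimension of the subspace of $V$ fixed by the corresponding reflection. Hence $\chi_U$ vanishes at all elements having the eigenvalue $1$. Since $1/h_S$ has a double zero at $q=1$,
$$\Phi_{M,M'}(q)=\frac1{|\mathsf G|}\sum_{\det(1-\gamma)\ne0}\frac{\overline{\chi_U(\gamma)}\,\chi_{U'}(\gamma)}{\det(1-q\gamma)}+O((q-1)^2).$$
If $\det\gamma=1$, the value and the derivative of $1/\det(1-q\gamma)$ at $q=1$ are $1/(2-{\rm tr}\,\gamma)>0$ and $-1/(2-{\rm tr}\,\gamma)$. If $\det\gamma=-1$, the trace is purely imaginary, and their real parts are $0$ and $-2/|{\rm tr}\,\gamma|^2$. This gives the inequality in (1), with equality only if $U=U'$ on $\mathsf G_0$. Inducing back to $\mathsf G$ gives the rest of (1). If $U=0$ on $\mathsf G_0$ then $M$ is free, and (2) follows.

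The first assertion of (3) is clear. The Hilbert series of the odd cohomology is the Laurent polynomial
$$H_{V^*\otimes V\otimes\det}-q^c(h_{\g^{ev}}-H_{V^*\otimes V}).$$
The generators of $P$ have degrees $\ge0$, so the three series here are rational functions of degree $\le-2$. This proves (3).
\end{proof}

Let $E$, $E'$ be torsion free sheaves on $C$, of ranks $r$, $r'$ and degrees $d$, $d'$. Let $e(E,E')$ be the sum of the local numbers at the singular points. Then
\ga{2.2}{\chi(\sHom(E,E'))=rd'-r'd+rr'(1-g)+e(E,E').}
Indeed, replace each of the four terms in
$$\chi(\sHom(E,E'))-r\chi(E')-r'\chi(E^\vee)+rr'\chi(\sO_C)$$
and in $\Phi(1)$ by its counterpart for the pull-backs, modulo torsion, to the normalization. Both expressions change by the same lengths, and both become zero. Finally $\deg E^\vee=-d$, since $C$ is Gorenstein.

\medskip

Now let $\kappa_0\subset\kappa$ be algebraically closed fields containing $\C$, and let $O=\kappa[[t]]$. For two lattices in a $\kappa((t))$-vector space, $[\Lambda':\Lambda]$ denotes their relative length, which is positive if $\Lambda'\supsetneq\Lambda$. A \emph{model} is a flat projective curve $X$ over $O$ with smooth generic fibre and reduced connected special fibre.

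For a vector bundle $E$ of rank $r$ on a flat projective family of curves, with $L=\det E$, Deligne \cite[\S7]{De} constructs an isomorphism, compatible with base change,
\ga{2.3}{\mathcal D(E):=\lambda(\sEnd E)\,\lambda(E)^{-r}\lambda(E^\vee)^{-r}\lambda(\sO)^{r^2}\cong\langle L,L\rangle^{-1}.}

\begin{defn}
Let $E$ be a reflexive sheaf on a model $X$, with reflexive determinant $L$. Compute $\langle L,L\rangle$ on a resolution, using Mumford's numerical pull-back of $L$. Applying \eqref{2.3} on the generic fibre, define
$$\rho(E)=[\mathcal D(E):\langle L,L\rangle^{-1}]\in\mathbb Q.$$
\end{defn}

On a resolution, the reflexive pull-back of $E$ is locally free and \eqref{2.3} applies to it. The Leray spectral sequence then shows that $\rho(E)=\sum_p\rho(E_p)$, where $\rho(E_p)$ depends only on the completion of $E$ at $p$ and is zero if $E_p$ is free (cf.\ \cite{Wa}). A ramified base change multiplies $\rho$ by its degree.

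Let $f_t\in\kappa_0[[x,y,t]]$ be a smoothing of $f$, and let $E$ be a reflexive module over $\kappa[[x,y,t]]/(f_t)$. It is given by a factorization $Q_t$ of $f_t$. A $\kappa_0$-derivation $\partial$ of $\kappa$, applied to coefficients, has the Kodaira--Spencer class $[\partial Q_t]\in\Ext^1(E,E)$. Let $\ks(E)$ be the length of the $O$-module spanned by these classes.

\begin{prop}\label{key}
If $E$ is not free, then $\ks(E)<\rho(E)$.
\end{prop}

\begin{proof}
\emph{Step 1: a normal form.} By versality we may assume that $f_t-f$ is a combination, with coefficients in $t\kappa_0[[t]]$, of a monomial basis of the Milnor algebra. These monomials have degree $<2c$. Write $E/tE$ as the completion of $M=M_V$, with factorization $Q$. Choose a graded complement $W$ to the coboundaries in $\g^{odd}$, defined over $\C$. Conjugating order by order in $t$, we obtain $Q_t=Q+w$ with $w$ in the completion of $W\otimes tO$. We have
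$$[Q,w]+w^2=f_t-f.$$
By Lemma \ref{mckay}(3), $[Q,\cdot\,]$ is injective on $W$ in degrees $\ge c$. Induction on the order in $t$ therefore shows that $w=\sum_{j>0}w_j$, with $w_j$ of degree $c-j$. So $E$ is defined on the affine curve $Y=\{f_t=0\}$ over $O$. The generic fibre of $Y$ is smooth, because all critical points of $f_t$ specialize to the origin. In particular $w\ne0$.

Let $\xi>0$ be the largest rational number such that, with $\tau=t^\xi$,
$$Q'=Q+\sum_j\tau^{-j}w_j$$
is integral. Both sides of the assertion scale under base change, so we may assume $\xi\in\mathbb Z$. Then $Q'$ is a factorization of the rescaled polynomial $f'_t$, which is defined over $\kappa_0[[t]]$. It defines a module $E'$ on $Y'=\{f'_t=0\}$, and $Q'\not\equiv Q$ modulo $t$. The grading identifies the generic fibres of $(Y,E)$ and $(Y',E')$. Under this identification, a homogeneous element of degree $j$ on the primed side is $\tau^{-j}$ times the corresponding unprimed one. We shall prove
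\ga{2.4}{\rho(E)-\ks(E)\ge\sum_{p\in Y'}\big(\rho(E'_p)-\ks(E'_p)\big)-\xi\,\Phi'_{M,M}(1).}

\emph{Step 2: comparison of $\ks$.} Put $\g_O=\g^{ev}\otimes O$ and $\g'_O=\bigoplus_j\tau^{-j}\g^{ev}_j\otimes O$. Let $\wt Z\subset\g_O$ and $\wt Z'\subset\g'_O$ consist of the elements $\gamma$ with $[Q_t,\gamma]\in W\otimes\kappa((t))$. The leading term of both $Q_t$ and $Q'$ is $Q$. Hence a graded projection $\g^{ev}\to Z(Q,Q)$ gives filtered isomorphisms
$$\wt Z\cong Z(Q,Q)\otimes O,\qquad\wt Z'\cong\bigoplus_j\tau^{-j}Z(Q,Q)_j\otimes O.$$
By Lemma \ref{mckay}(3), $\wt Z\subset\wt Z'$. Therefore
$$\Lambda:=[Q_t,\wt Z]\subset\Lambda':=[Q_t,\wt Z'].$$
These modules are finitely generated, since a cocycle in $W$ has degree $<c$. They are the coboundaries lying in $W$, for $E$ and for $E'$ respectively. Every $\partial Q_t$ lies in $W\otimes O$, so
\ga{2.5}{\ks(E)\le\sum_p\ks(E'_p)+[\Lambda':\Lambda].}

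Let $G$ be one of $\sO_Y$, $E$, $E^\vee$, $\End E$, filtered by degree. Let $G'$ be its counterpart on $Y'$, and let $G^0$ be the corresponding graded module $R$, $M$, $M^\vee$ or $\End M$. In the first three cases the associated graded module is $G^0\otimes O$, so
\ga{2.6}{[G'_{\le N}:G_{\le N}]=\xi\sum_{j\le N}j\dim G^0_j.}
For $G=\End E$, use \eqref{2.1} and the sequence $0\to Z(Q_t,Q_t)\to\wt Z\to\Lambda\to0$. They show that, for $N\gg0$, \eqref{2.6} holds with $[\Lambda':\Lambda]$ subtracted on the right.

\emph{Step 3: comparison of $\rho$.} Homogenize with a variable $\epsilon$ of degree one. This compactifies $Y$ and $Y'$ to models $\bar Y$ and $\bar Y'$, with one smooth section at infinity for each branch $i$ of $f$. Let $m_i$ be the degree of a uniformizer of that branch.

Along $\epsilon=0$ and away from the vertex, the cone over $\bar Y'$ is smooth over $O[\epsilon]$ and the homogenized module is locally free. There we lift the homogeneous uniformizer and a homogeneous basis of $M$. We get a formal parameter $z'_i$ at infinity, of degree $-m_i$, and a basis $e'_{i\alpha}$ of $E'$ over $O((z'_i))$, of some degrees $b_{i\alpha}$. The substitution $\epsilon\mapsto\tau\epsilon$ turns the primed data into the unprimed data. So $z_i=\tau^{-m_i}z'_i$ and $e_{i\alpha}=\tau^{b_{i\alpha}}e'_{i\alpha}$ serve for $(Y,E)$. Extend $E$ and $E'$ over infinity by means of these bases. This gives extensions $\bar G$, $\bar G'$ of all four modules.

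Let $\beta_i(q)$ be the sum of $q^{\deg}$ over the basis of $\bar G$ at the $i$th section. For $N\gg0$, the cohomology of $\bar G$ is computed by the map from $G_{\le N}$ to the polar parts of degree $\le N$. Hence
$$[\lambda(\bar G'):\lambda(\bar G)]=\xi\,\frac{d}{dq}\Big|_{q=1}\Big(h_{G^0}(q)-\sum_i\frac{q^{m_i}\beta_i(q)}{1-q^{m_i}}\Big),$$
again with the correction $-[\Lambda':\Lambda]$ for $\End E$. Put $b_i=\sum_\alpha b_{i\alpha}$. In the combination $\mathcal D$, the four polynomials $\beta_i$ add up to
$$\Big(\sum_\alpha q^{b_{i\alpha}}-r\Big)\Big(\sum_\alpha q^{-b_{i\alpha}}-r\Big)=-b_i^2(q-1)^2+O((q-1)^3).$$
It follows that
\ga{2.7}{[\mathcal D(\bar E'):\mathcal D(\bar E)]=\xi\,\Phi'_{M,M}(1)-\xi\sum_i\frac{b_i^2}{m_i}-[\Lambda':\Lambda].}

Blow up the ideals $(z'_i,\tau^{m_i})$ in $\bar Y'$. The exceptional curves $C_i$ have $C_i^2=-1/(\xi m_i)$. They define the same valuations as the components of the special fibre of $\bar Y$, so the blow-up maps to $\bar Y$ by Zariski's main theorem. The numerical pull-backs $L$, $L'$ of the two determinants satisfy
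$$L'-\sum_i\xi b_iC_i=L+N,$$
where $N$ is a cycle contracted in $\bar Y$. Take self-intersections and use $N^2\le0$. This gives
$$[\langle L',L'\rangle:\langle L,L\rangle]\le\xi\sum_i b_i^2/m_i.$$
Together with \eqref{2.7} and \eqref{2.5}, this proves \eqref{2.4}.

\emph{Step 4: induction.} By Lemma \ref{mckay}(2) and \eqref{2.4}, it is enough to know the assertion for the $E'_p$. We use lexicographic induction on $(\mu,\dim\Ext^1(M,M))$. If $f'_0\ne f$, then $f'_0=0$ is a noncentral fibre of the miniversal deformation. Its singularities are simple, with smaller Milnor numbers.

Suppose that $f'_0=f$, and write $Q'_0=Q+\sum w'_j$ for $Q'$ modulo $t$. Up to a coboundary, the cocycle $\sum jw'_j$ equals $cQ'_0-\mathsf e(Q'_0)$, where $\mathsf e$ is the Euler vector field. The class of the latter is unchanged by formal conjugation of $Q'_0$. It is therefore zero, because $Q'_0$ is formally conjugate to a homogeneous factorization. So $\sum jw'_j$ is a coboundary for $Q'_0$. Its leading term is a nonzero element of $W$, and hence is not a coboundary for $Q$. The spectral sequence of the degree filtration now shows that the odd cohomology of $Q'_0$ is strictly smaller than that of $Q$.
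\end{proof}

\section{Fano type of moduli spaces}

From now on we assume $g\ge1$, since otherwise $C$ is smooth. Choose a family $\mathcal C\to B$ of integral curves over a smooth connected affine base, which contains $C$ and is versal at all singular points. We may assume that all singularities in the family are simple. We pass freely to \'etale neighbourhoods in $B$, so that smooth points and line bundles of a fibre extend. The curves with given singularities form a locus of codimension $\mu$ in $B$. The discriminant $\Delta\subset B$ is locally the branch divisor of the quotient by a Weyl group, so $(B,\frac12\Delta)$ is klt.

\begin{nota}
Let $\bar\sJ\to B$ be the compactified Jacobian of degree $d$, with universal sheaf $\sL$ trivialized along $y$. Let $\sJ\subset\bar\sJ$ be the locus of line bundles. Let $\fX$ be the stack of quasi-parabolic torsion free sheaves of the given type on the fibres, and let $\fB\subset\fX$ be the locus of vector bundles. Let $\fZ$ be the normalization of the closure in $\fX\times_B\bar\sJ$ of the graph of $\det:\fB\to\sJ$.
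\end{nota}

The map $\fB\to B$ is smooth with irreducible fibres. By Rego's theorem \cite{Re} for integral locally planar curves, $\fB$ is dense in every fibre of $\fX\to B$.

Simpson's construction \cite{Si}, in the parabolic form of \cite[\S2]{Su3}, does not depend on the type of the singularities and works over $B$. It gives the projective $B$-scheme $\sU_\omega=\sR^{ss}//{\rm SL}$, on which $\Theta$ is relatively ample. The restriction of $\sR^{ss}$ to an irreducible curve in $B$ is irreducible, so all fibres of $\sU_\omega\to B$ have the same dimension. They are nonempty because $g\ge1$ \cite[Proposition 5.1]{Su1}. The quotient $\sZ_\omega$ of $\sR^{ss}\times_\fX\fZ$ is normal and finite over $\sU_\omega\times_B\bar\sJ$. We write
$$\psi:\sZ_\omega\to\sU_\omega,\qquad\Det:\sZ_\omega\to\bar\sJ,\qquad\pi:\sZ_\omega\to B.$$
The map $\psi$ is surjective, and it is an isomorphism over $B\setminus\Delta$.

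Let $\nu:\wt C\to C$ be the normalization, of genus $\wt g=g-\delta$. A sheaf locally isomorphic to a given $E$ is described by the bundle $\nu^*E/{\rm torsion}$ and by points of homogeneous spaces attached to the singular points. Hence such sheaves form a smooth irreducible stack, of dimension $-\chi(\sEnd E)$ if flags are ignored. By \eqref{2.2}, this stratum has codimension $e(E)$ in its fibre of $\fX$. There are finitely many strata, and in rank one they are the orbits of $J={\rm Pic}^0(C)$.

\begin{lem}\label{rankone}
Let $X$ be the pull-back of $\mathcal C$ under an arc ${\rm Spec}\,O\to B$ not contained in $\Delta$. If $L$ is a reflexive sheaf of rank one on $X$, then $\rho(L)\le\frac14{\rm ord}_t\Delta$.
\end{lem}

\begin{proof}
After a base change, choose a regular semistable model $\wt X\to X$. Let $n$ be the number of nodes of its special fibre, let $K$ be the relative canonical cycle, and let $p=[\lambda(\sO_X):\lambda(\sO_{\wt X})]\ge0$. Mumford's isomorphism $\lambda(\sO)^{12}\cong\langle\omega,\omega\rangle(\Delta)$ holds on $B$, because it holds in codimension one. Comparing with the same isomorphism for $\wt X$ gives
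$${\rm ord}_t\Delta=n+12p+K^2.$$

Write a line bundle on $\wt X$ which extends $L$ as the numerical pull-back of $L$ plus an exceptional $\mathbb Q$-cycle $N$. We may change $N$ by any integral exceptional cycle. The self-intersection of a vertical cycle $\sum\gamma_iF_i$ is $-\sum(\gamma_i-\gamma_j)^2$, the sum being over the nodes. Replace $\gamma_i$ by $\gamma_i-\lfloor\gamma_i+s\rfloor$ and average over $s\in[0,1)$. Each square has mean at most $1/4$. So we may assume $(N-K/2)^2\ge-n/4$.

The determinant of cohomology of this extension is contained in $\lambda(L)$. By Riemann--Roch on $\wt X$, the index of $\lambda(L)$ relative to $\lambda(\sO_X)\langle L,L\otimes\omega^{-1}\rangle^{1/2}$ is therefore at least
$$-p+\tfrac12N(N-K)\ge-p-\tfrac18(n+K^2)\ge-\tfrac18{\rm ord}_t\Delta.$$
The sum of these indices for $L$ and $L^\vee$ is $-\rho(L)$.
\end{proof}

\begin{thm}\label{sing}
The complement of $\fB$ in $\fZ$ has codimension at least two, and $\fZ$ has Gorenstein canonical singularities. Over $\sJ$, the map $\fZ\to\bar\sJ$ is flat, its fibres are reduced, and $\fB$ is dense in each of them.
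\end{thm}

\begin{proof}
Flags play no role here, so we omit them. Let $(E,L)$ lie in the closure of the graph. Then $L\cong\det E$ on the smooth locus of the curve. This leaves countably many possibilities for $\nu^*L/{\rm torsion}$, so the fibres of $\fZ\to\fX$ have dimension at most $\delta$. Hence the preimage of the stratum of $E$ has codimension at least $\mu-\delta+e(E)$. For $E\notin\fB$ this is at least two, unless the curve is nodal and $e(E)=1$. In that case $E$ has type $\sO^{r-1}\oplus\mathfrak m$ at one node and is free elsewhere. The free summand lifts to deformations, so $\det$ extends to a morphism near $E$, and the codimension is $\mu+1\ge2$.

Let $Z$ be the chart of $\fZ$ lying over the usual open subset of a Quot scheme. On $\fB$ we have $\omega_{Z/B}=\lambda(\sEnd\,\sE)$. Applying \eqref{2.3} to $\sE$ and to $\sL$, we get
\ga{3.1}{\omega_{Z/B}\cong\lambda(\sE)^r\lambda(\sE^\vee)^r\lambda(\sO)^{-r^2}\otimes\lambda(\sO)^2\lambda(\sL)^{-1}\lambda(\sL^\vee)^{-1}.}
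The fibres of $\mathcal C$ are Gorenstein, so the duals are flat and commute with base change. Thus the right side is a line bundle on all of $Z$, and \eqref{3.1} holds there.

Let $v$ be a divisorial valuation with centre in $Z\setminus\fB$. Its restriction $w$ to $\C(B)$ is a multiple of a divisorial valuation, and $w(\Delta)>0$. Complete both valuation rings, choose compatible coefficient fields, and pass to their algebraic closures $\kappa_0\subset\kappa$. We get a model $X$ defined over $\kappa_0[[t]]$ and a reflexive sheaf $E$ defined over $O=\kappa[[t]]$. The special fibre of $X$ is integral, so the pull-back $L$ of $\sL$ is the reflexive determinant of $E$. Let $\partial_1,\dots,\partial_m$ be a basis of the $\kappa_0$-derivations of $\kappa$, and let $\eta$ be a local generator of $\omega_{Z/B}$. The log discrepancies satisfy
$$A_Z(v)=A_B(w)+{\rm ord}_t\,\eta(\partial_1,\dots,\partial_m).$$

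The $\partial_i$ lie in the tangent module of the Quot scheme along the arc. That module maps onto $\Ext^1(E,E)$. Let $\Lambda$ be the preimage of ${\rm H}^1(\sEnd E)$. Then $\det\Lambda=\lambda(\sEnd E)^{-1}$, so by \eqref{3.1} the value of $\eta$ on a basis of $\Lambda$ has order $\rho(E)-\rho(L)$. Modulo $\Lambda$, the span of the $\partial_i$ embeds in $\bigoplus_p\Ext^1(E_p,E_p)$ by the Kodaira--Spencer classes. Hence
$$A_Z(v)\ge A_B(w)+\sum_p\big(\rho(E_p)-\ks(E_p)\big)-\rho(L)>A_B(w)-\rho(L),$$
by Proposition \ref{key}. Since $A_B(w)\ge\frac12w(\Delta)$, Lemma \ref{rankone} gives $A_Z(v)>0$. So $Z$ is canonical, and in particular Cohen--Macaulay.

If the centre of $v$ lies over $\sJ$, then $\rho(L)=0$ and $A_Z(v)>A_B(w)$. Let $H$ be the sum of the coordinate hyperplanes at a point $b\in B$. Since $A_B(w)\ge w(H)$, the pair formed by $Z|_\sJ$ and the pull-back of $H$ is dlt, and all its log canonical centres meet $\fB$. In a dlt pair, each component of an intersection of boundary components is a log canonical centre \cite[Theorem 4.16]{Ko}. So $\fB$ is dense in the fibre of $Z|_\sJ$ over $b$. Since $Z$ is Cohen--Macaulay, $Z|_\sJ\to B$ is flat with reduced fibres. Finally, tensoring with line bundles and taking $r$th roots shows that $\fZ|_\sJ\to\sJ$ is \'etale locally a product over $B$. This proves the last assertion.
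\end{proof}

\begin{lem}\label{points}
Consider a bounded family of quasi-parabolic torsion free sheaves. Add $m\gg0$ further points with full flags. At all points use the canonical weights $\omega_c$, given by $k=2r$ and $d_i=n_i+n_{i+1}$. Then, for each member of the family, the new flags for which it is not $\omega_c$-stable have codimension at least two.
\end{lem}

\begin{proof}
Let $E'\subset E$ be a saturated subsheaf of rank $s$ which violates stability. At a new point $x$, let $c_x$ be the codimension of the Schubert cell containing $E'_x$. The violation reads
$$r\deg E'+\sum_x\big(c_x-\tfrac12s(r-s)\big)\ge-O(1),$$
with a constant independent of $m$. By \cite[Theorem 4.1]{PR}, applied on $\wt C$, the saturated subsheaves of this degree depend on at most $-r\deg E'+O(1)$ parameters. So the codimension is at least
$$\sum_xc_x+r\deg E'-O(1)\ge m/2-O(1).\qedhere$$
\end{proof}

\begin{thm}\label{fano}
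Locally on $\bar\sJ$, the morphism $\Det:\sZ_\omega\to\bar\sJ$ is of Fano type. In particular $\sZ_\omega$ has rational singularities, and $R^i\Det_*\Theta=0$ for $i>0$. Over $\sJ$, the sheaf $\E=\Det_*\Theta$ is locally free and commutes with base change.
\end{thm}

\begin{proof}
We work over an affine open subset of $\bar\sJ$. Apply Lemma \ref{points} to the $\omega$-semistable sheaves. Let $\omega''$ be a small generic perturbation of $\omega_c$, so that semistability equals stability. Then $\sZ_{\omega''}$ is a free quotient, and it has canonical singularities by Theorem \ref{sing}. By \eqref{3.1}, Serre duality and the canonical bundle formula for flag varieties, its anticanonical bundle is $\Theta_{\omega_c}$, up to a line bundle from $\bar\sJ$. This is the pull-back of an ample bundle under the birational morphism $\sZ_{\omega''}\to\sZ_{\omega_c}$. Hence $\sZ_{\omega''}$ is of Fano type, and so is a small $\mathbb Q$-factorialization $X$ of it.

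Let $U\subset X$ be the open set of $\omega_c$-stable points whose underlying sheaf is $\omega$-semistable. By Lemma \ref{points} and normality,
$$\bigoplus_j{\rm H}^0(\sZ_\omega,\Theta^j)=\bigoplus_j{\rm H}^0(U,\Theta^j).$$
This ring is finitely generated. It is therefore the section ring of a divisor on $X$, namely an extension of $\Theta$ plus a large multiple of the divisorial part of $X\setminus U$. By \cite{BCHM}, its Proj is obtained from $X$ by flips and contractions. These preserve Fano type \cite[Lemma 2.8]{PS}. The vanishing now follows from the Kawamata--Viehweg theorem. The last assertion follows from the vanishing and from the flatness in Theorem \ref{sing}.
\end{proof}

\section{Vanishing theorems on compactified Jacobians}

Let $\bar J$ be the fibre of $\bar\sJ$ for the curve $C$, and let $\theta=\lambda(\sL)^{-1}$. For $a\in J$, let $\tau_a$ be the translation by $a$, and put $\sP_a=\tau_a^*\theta\otimes\theta^{-1}$. If $a=\sO(\sum n_ix_i)$ with smooth points $x_i$, then $\sP_a\cong\bigotimes\sL_{x_i}^{-n_i}$.

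\begin{defn}
A coherent sheaf $\sG$ on $\bar J$ is called \emph{positive} if $\tau_{ra}^*\sG\cong\sG\otimes\sP_a^k$ for all $a\in J$.
\end{defn}

Tensoring $\sE$ with $a$ translates the determinant by $ra$ and multiplies $\Theta$ by $\bigotimes(\det\sE_{x_i})^{-kn_i}=\Det^*\sP_a^k$. Hence the sheaves $\mathfrak m_b^j\E/\mathfrak m_b^{j+1}\E$ are positive, for all $b\in B$ and $j\ge0$.

If $C$ is smooth, a positive sheaf is locally free and $[r]^*\sG\otimes\theta^{-kr}$ is translation invariant. So the latter is an iterated extension of numerically trivial line bundles \cite{Mu}. It follows that
\ga{4.1}{{\rm H}^i(\sG)=0\quad(i>0),\qquad h^0(\sG\otimes\theta^j)=(j+k/r)^g\,{\rm rank}\,\sG\quad(j\ge0).}
In particular, the rank of $\E$ is
$$D':=(r/k)^gD_g(r,d,\omega).$$

We shall use the Ramanujam--Samuel theorem \cite[21.14.1]{EGA} in the following form. On a smooth family of curves over a normal variety, a reflexive sheaf of rank one is invertible as soon as it is invertible at the generic points of the fibres.

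\begin{prop}\label{amp}
Let $\sG$ be a positive sheaf on $\bar J$.
\begin{itemize}
\item[(1)] ${\rm H}^i(\sG)=0$ for $i>\dim{\rm Supp}\,\sG-\wt g$. In particular this holds for $i>\delta$.
\item[(2)] Suppose that $C$ has a node, and that the images of all maps $\sP_a\to\sG$ generate $\sG$ on the locus of line bundles. Then ${\rm H}^\delta(\sG)=0$.
\end{itemize}
\end{prop}

\begin{proof}
(1) We use induction on the support, which is $J$-invariant. Filtering by ideals of its components, we may assume that $\sG$ is a sheaf on an invariant subvariety $Y$. Let $\phi:\wt Y\to Y$ be the normalization. The kernel and cokernel of $\sG\to\phi_*\phi^*\sG$ are positive and have smaller support. So it is enough to treat $\phi^*\sG$.

By the Ramanujam--Samuel theorem, the reflexive pull-back of $\sL$ to $\wt C\times\wt Y$ is invertible. It defines an equivariant map $p$ from $\wt Y$ to a component of ${\rm Pic}(\wt C)$, and $\phi^*\sP_a=p^*\sP_{\nu^*a}$. The sheaves $R^jp_*\phi^*\sG$ are positive, so they have no higher cohomology by \eqref{4.1}. The fibres of $p$ have dimension $\dim Y-\wt g$, and (1) follows.

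(2) Let $C'$ be the partial normalization at one node. There are a $\mathbb P^1$-bundle $p:Y\to\bar J_{C'}$ and a finite map $\phi:Y\to\bar J$ which glues two sections $D_1$, $D_2$ to a divisor $D$ \cite{AK}. The bundles $\phi^*\sP_a$ are pulled back from $\bar J_{C'}$. The sheaf $\phi^*\sG$ is generically generated by sections on a general fibre of $p$. Hence $R^1p_*(\phi^*\sG(-D_1))$ is supported on a proper subvariety. Applying (1) to the two direct images on $\bar J_{C'}$ gives
$${\rm H}^\delta(Y,\phi^*\sG(-D_1))=0.$$
By (1), ${\rm H}^\delta$ is right exact on positive sheaves and vanishes on those supported on $D$. It follows that ${\rm H}^\delta(\phi^*\sG)=0$. It also follows that, of the two restriction maps
$$\alpha_1,\alpha_2:{\rm H}^{\delta-1}(\phi^*\sG)\to{\rm H}^{\delta-1}(\sG|_D),$$
the first is surjective.

For $a\in\mathbb G_m=\ker(J\to J_{C'})$, the bundle $\sP_a$ is obtained from $\sO_Y$ by gluing with the scalar $a$. For general $a$ the map $\alpha_1-a\alpha_2$ is surjective, so ${\rm H}^\delta(\sG\otimes\sP_a)=0$. Since $\sG\otimes\sP_a$ is a translate of $\sG$, we are done.
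\end{proof}

\section{Determinantal theta functions}

We normalize the weights by $a_1(x)=0$, which changes neither $\sU_\omega$ nor $\Theta$. Put $n=r+k$ and $E^i_x=\ker(E_x\to Q_i(E)_x)$ for $1\le i\le l_x$.

\begin{defn}
A \emph{test bundle} is a vector bundle $F$ of rank $k$ and degree
$$d'=k(g-1)+\frac1r\Big(kd+\sum_{x,i}n_i(x)a_i(x)\Big),$$
together with flags of subspaces $F^i_x\subset F_x$ of codimension $a_{i+1}(x)$.
\end{defn}

Let $\sHom_{par}$ denote the sheaf of maps which preserve the flags. Then $\chi(\sHom_{par}(E,F))=0$. So $\lambda(\sHom_{par}(E,F))^{-1}$ has a canonical section $\vartheta(E,F)$, which vanishes exactly when there is a nonzero parabolic map $E\to F$.

By Deligne's isomorphism for tensor products \cite[\S7]{De}, this line bundle is the product of a bundle depending on $E$, a bundle depending on $F$, and the Poincar\'e bundle $\langle\det E,\det F\rangle$. The identification extends from $\fB$ to $\fZ$ by Theorem \ref{sing}. For fixed $F$, the section $\vartheta_F=\vartheta(\cdot,F)$ is a section of $\Theta\otimes\Det^*\sP_a$, where $a$ depends on $\det F$. If $\det F$ is
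$$L'=\omega_C^k\Big(\ell y+\sum_xa_{l_x+1}(x)\,x\Big),$$
then Serre duality identifies the line bundle with $\Theta$ on all of $\fX$. These sections $\vartheta_F$ are the determinantal sections of Theorem \ref{thm1.2}. The identifications are unique up to units from $B$, because units on $\fB$ are constant on the fibres over smooth curves.

With the annihilators of the $F^i_x$, the bundle $F^\vee$ is quasi-parabolic for data $\omega'$ of level $r$, with weights $0,r-r_{l_x}(x),\dots,r-r_1(x)$. For locally free $E$, the bundle $E^\vee$ is a test bundle for $\omega'$, and $\vartheta(F^\vee,E^\vee)=\vartheta(E,F)$.

The following known result identifies the Verlinde numbers with intersection numbers on Quot schemes, which are given by the Vafa--Intriligator formula.

\begin{thm}[\cite{Wi}, \cite{Be}, \cite{MO1}, \cite{MO2}, \cite{Ou}]\label{count}
On a smooth curve of genus $g\ge0$, let $G$ be a general bundle of rank $n$ and degree $d+d'$, with general flags at $I$. Consider the subbundles $E\subset G$ of rank $r$ and degree $d$ such that each $E_x$ lies in the Schubert variety of the partition with $n_i(x)$ parts equal to $a_i(x)$. Their number is $(n/k)^gD_g(r,d,\omega)$.
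\end{thm}

Both sides are unchanged if a constant is added to the weights at a point. The Schubert condition says that $E_x$ has a flag with $E^i_x\subset G^i_x$, where $G_x^i$ has codimension $r_i(x)+a_{i+1}(x)$. Replacing $E\subset G$ by $(G/E)^\vee\subset G^\vee$, we see that
\ga{5.1}{D_g(k,-d',\omega')=(r/k)^gD_g(r,d,\omega)=D'.}

Call a torsion free sheaf $E$ \emph{good} if at each singular point $E_p\simeq N$ or $E_p\simeq\Omega N$, where $N$ has rank one. Deformations of $E_p$ are then the same as deformations of $N$. Deformations of the pair $(\sO_{C,p},N)$ are unobstructed \cite{FGS}, and local deformations extend to global ones. So $\fX$ is smooth at $E$. The determinant extends to a morphism near $E$, given locally by $N$ or by $N^\vee$, and hence $\fZ=\fX$ there. Every deformation of $\det E$ lifts to $E$: lift it locally, and correct by the $r$th root of a line bundle.

\begin{prop}\label{rank}
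Assume that $\mu-\delta\le1$ for $C$, and let $L$ be a line bundle of degree $d$. Then there are quasi-parabolic bundles $E_1,\dots,E_{D'}$ with determinant $L$ and test bundles $F_1,\dots,F_{D'}$ such that the matrix $(\vartheta(E_i,F_j))$ is invertible.
\end{prop}

\begin{proof}
The curve has nodes and at most one point of type $A_2$, $A_3$ or $D_4$. Choose a deformation $C_T$ over a smooth pointed curve $(T,0)$ whose general fibre has $\delta$ nodes. At a $D_4$ point $l_1l_2l_3=0$ we take $l_1l_2(l_3+t)=0$. There is a simultaneous normalization, and we write $\wt\sO$ for the direct image of its structure sheaf.

Consider sheaves of rank $n$ and degree $d+d'$ on the fibres, with flags $G^i_x$, which are locally isomorphic to $\sO^{n-1}\oplus\wt\sO$. They form a stack which is smooth over $T$ with irreducible fibres. So we may choose a family $G_T$ whose special member $G$ and whose general member are both very general.

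\emph{Step 1: counting on the nodal fibres.} On a nodal fibre, the sheaf is given by a bundle $\wt G$ on the normalization and, at each node, a map $A:\wt G_{x_1}\to\wt G_{x_2}$ of corank one. Its sections are those with $As(x_1)=s(x_2)$. Consider subbundles $\wt E\subset\wt G$ of degree $d$ which satisfy the Schubert conditions and, at each node,
$$\ker A\subset\wt E_{x_1},\qquad A\wt E_{x_1}\subset\wt E_{x_2}.$$
Describe this condition in terms of the annihilators, in ${\rm Gr}(k,n)^2$. It is the transform of the diagonal of ${\rm Gr}(k,n-1)$, so its class is $\sum\sigma_\alpha\otimes\sigma_{\alpha^*}$, the sum being over $0\le\alpha_k\le\cdots\le\alpha_1<r$.

Since $\wt G$ is general, sections of its Grassmann bundle are unobstructed, and they are dense in the space of stable sections. By Kleiman's transversality theorem the number of solutions depends only on the above class, and the solutions are in general position at the special points. Now use Theorem \ref{count} on the normalization and, $\delta$ times, the recurrence relation \cite[Theorem 3.6]{SZ}
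$$D_g(k,-d',\omega')=\sum_\alpha D_{g-1}(k,-d',\omega'^{\,\alpha}).$$
With \eqref{5.1}, the number of solutions is $N=(n/r)^{\wt g}D'$. Each solution gives a subsheaf of local type $\sO^{r-1}\oplus\wt\sO$ whose quotient is a test bundle.

After a base change, take flat limits of these subsheaves and of their flags. We obtain parabolic inclusions $E_{j,T}\subset G_T$ with quotients $F_{j,T}$, for $1\le j\le N$. Denote the special fibres by $E_j$ and $F_j$. For $i\ne j$, the composite $E_{i,T}\to G_T\to F_{j,T}$ is nonzero on the general fibre. Hence
\ga{5.2}{\vartheta(E_{i,t},F_{j,t})=0\qquad(i\ne j,\ t\ne0).}

\emph{Step 2: the limits.} Consider the stack of parabolic inclusions $E\subset G$ on $C$, with the local types of $E$ and $G$ fixed. Its deformation complex is
$$\sEnd_{par}E\oplus\sEnd_{par}G\to\sHom_{par}(E,G).$$
This map is generically surjective. So $\mathbb H^2=0$, and this remains true if jets at finitely many points are fixed. Thus the stack is smooth, and so is the map which takes the jets of the inclusion modulo local automorphisms. Put
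$$\sT=\sHom_{par}(E,G)/\sEnd_{par}E.$$
Since $G$ is very general, generic smoothness of the map $(E\subset G)\mapsto G$ gives ${\rm H}^1(\sT)=0$ for every parabolic subsheaf $E$ of $G$.

Let $E$ be obtained by saturating $E_j$ at the singular points, and let $m$ be the length of $E/E_j$. By semicontinuity of $\chi(\sHom(\wt\sO,\cdot))$ and \eqref{2.2}, we have $e(G,E_j)\ge\delta=e(G)$. Hence $e(G,E)\ge e(G)-m$. By \eqref{2.2} and Lemma \ref{mckay}(1),
$$0\le\chi(\sT)=-nm+e(E,G)-e(E)\le-nm+e(G)-e(G,E)\le-(n-1)m.$$
So $m=0$, the sheaf $\sT$ has no cohomology, and $E_j\oplus\Omega E_j\simeq\wt\sO\oplus\Omega\wt\sO$ at each singular point.

In particular, the map $(E\subset G)\mapsto G$ is \'etale at $E_j\subset G$. Since $G$ is general, the jets of this inclusion are general at the singular and at the parabolic points. Elsewhere $E_j$ is a subbundle, because $\sT$ has no torsion. So $F_j$ is torsion free and inherits flags of the right type.

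Let $R_i$ be the normalized branches at a singular point. Up to free summands, $E_j$ is obtained there from $\bigoplus R_i$ by replacing some summands by their syzygies, and it has the same rank on all branches. For $A_2$ we have $\Omega R_1=R_1$. For $A_1$ and $A_3$, $\Omega$ exchanges the two branches. In these cases $E_j\simeq\wt\sO$. For $D_4$, $\Omega R_i$ is the ring of the other two branches, so we must replace none or all of the summands. There are thus two types.

\smallskip
\emph{Type} I: $E_j\simeq\wt\sO$ at all singular points. A general local inclusion is then split, with free cokernel. So $F_j$ is a test bundle, $\sT=\sHom_{par}(E_j,F_j)$, and $\vartheta(E_j,F_j)\ne0$.

\smallskip
\emph{Type} II: $E_j\simeq\Omega\wt\sO$ at the $D_4$ point $p$. Then $F_j$ is free at the nodes. At $p$ it is, up to free summands, a general extension of $\wt\sO$ by $\wt\sO$. Such an extension is presented by
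$$\begin{pmatrix}l&\gamma\\0&l\end{pmatrix},\qquad l={\rm diag}(l_1,l_2,l_3),$$
where $\gamma$ is a general constant matrix with zero diagonal. So it is also presented by $l\gamma^{-1}l$. The complementary factor $l_1l_2l_3\,l^{-1}\gamma l^{-1}$ is a linear pencil with determinant $l_1l_2l_3\det\gamma$. It has distinct eigenvalues, and hence it is equivalent to $l$. Thus $F_j\simeq\Omega\wt\sO$ at $p$.

Moreover $E_{j,T}\simeq\Omega\wt\sO$ on $C_T$ near $p$. Indeed, its syzygy is a deformation of $\wt\sO$ which is not free at the three nodes. So it is an $\wt\sO$-module away from $p$, and then also at $p$, because it is Cohen--Macaulay.

\emph{Step 3: independence.} Let $\fE_{\rm I}$ and $\fE_{\rm II}$ be the stacks over $T$ of quasi-parabolic sheaves of these two local types. They are smooth over $T$ with irreducible fibres. Their points are good, with determinants of the form $\nu_*\wt L(E)$ for a line bundle $\wt L(E)$ on the normalization. Let $\wt\vartheta$ be the Riemann theta function of the normalization, and put
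$$\sigma(E,F)=\vartheta(E,F)\cdot\wt\vartheta\big(\wt L(E)\otimes\nu^*\det F\otimes\xi\big),$$
where $\xi$ is a general line bundle of the appropriate degree. The two Poincar\'e bundles cancel, so $\sigma$ is a section of an exterior product of line bundles. We claim that the sections $\sigma(E_j,\cdot)$, $1\le j\le N$, are linearly independent on the stack of test bundles on $C$.

Consider a linear relation. If $j$ has type I, evaluation at $F_j$ and \eqref{5.2} show that the $j$th coefficient is zero. So only indices of type II occur, and we fix such a $j$. Take a reduced chart at $F_j$ of the stack of torsion free sheaves with flags on the fibres of $C_T$. Let $Y$ be its normalization, with universal sheaf $\sF$. The family $F_{j,T}$ lifts to an arc in $Y$, with origin $o$. The locus $Y^\circ$ of bundles is dense in $Y$ and in the fibre $Y_0$. By the Ramanujam--Samuel theorem, $\nu^*\det\sF$ extends over $Y$.

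We show that $\sH=\sHom_{par}(\sE,\sF)$ is flat over $\fE_{\rm II}\times_TY$ near $o$, and that its fibres embed in the $\sHom$ of the fibres. Only the point $p$ matters. There $\sE\simeq\Omega\wt\sO$ and $\sF\simeq\Omega\mathcal N$, with $\mathcal N$ a flat family of rank one. By \eqref{2.1}, the property in question holds for $\Hom(M,M')$ if and only if it holds for $Z(Q,Q')$. The latter is unchanged when both modules are replaced by their syzygies. So it suffices to consider $\sHom(\wt\sO,\mathcal N)$. This is a reflexive $\wt\sO$-module of rank one, and it is invertible by the Ramanujam--Samuel theorem.

Hence $\sigma$ extends to a section of a line bundle on $\fE_{\rm II}\times_TY$. This bundle is still an exterior product, because the divisors outside $\fE_{\rm II}\times_TY^\circ$ are pulled back from $Y$. Along the arc, $\sH$ is Cohen--Macaulay and therefore equals $\sHom_{par}(E_{j,T},F_{j,T})$. Every local map $E_j\to G$ lifts to $C_T$, as one sees from the explicit local types. So the fibre of $\sH$ at $(E_j,o)$ contains $\sT$. Both have Euler characteristic zero, so they are equal, and $\sigma(E_j,o)\ne0$. For $i\ne j$, \eqref{5.2} gives $\sigma(E_i,o)=0$. The relation holds at $o$ by density, so its $j$th coefficient is zero. This proves the claim.

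\emph{Step 4: conclusion.} Let $\fE$ be a $J$-invariant open substack of finite type in the fibre over $0$ of $\fE_{\rm I}\sqcup\fE_{\rm II}$, containing all the $E_j$. The map $\wt L$ is a smooth surjection from $\fE$ to a component of ${\rm Pic}(\wt C)$. Let $\sG\subset\wt L_*\Theta$ be generated by the images of the maps $\sP_a^{-1}\to\wt L_*\Theta$ given by all the $\vartheta_F$. It is coherent, because the test bundles in one affine chart of their irreducible stack suffice. It is positive, because $J$ permutes the $\vartheta_F$. By Step 3 and \eqref{4.1},
$$(n/r)^{\wt g}\,{\rm rank}\,\sG=h^0(\sG\otimes\theta)\ge N.$$
So ${\rm rank}\,\sG\ge D'$. Thus there are $D'$ good sheaves with a common determinant, and $D'$ test bundles, for which the matrix $\vartheta$ is invertible. Deform this determinant to a line bundle on $C$, and lift the deformation to the good sheaves. They become vector bundles, and the matrix stays invertible. Finally, tensor all bundles with one line bundle, so that the determinant becomes $L$.
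\end{proof}

\section{Proof of Verlinde formula}

We apply Section 3 to the dual data $(k,-d',\omega')$ and restrict to the determinant $L'^{\vee}$. Let $\V$ be the direct image on $B$ of the theta bundle. By Theorem \ref{fano} and \eqref{5.1}, it is a vector bundle of rank $D_g(r,d,\omega)$. By Theorem \ref{sing}, each fibre $\V^*_b$ is spanned by the evaluations at test bundles with determinant $L'$. By the same theorem, the section $\vartheta$ extends across the boundary in either variable. So it defines a map
$$\V^*\longrightarrow\pi_*\Theta\longrightarrow R\pi_*\Theta,$$
which sends the evaluation at $F$ to $\vartheta_F$.

\begin{prop}\label{dual}
The map $\V^*\to R\pi_*\Theta$ is an isomorphism.
\end{prop}

\begin{proof}
Let $b\in B$ be a closed point, and let $\mu$, $\delta$ be the invariants of $\mathcal C_b$. Put $P_b=R\pi_*\Theta\otimes^L\C(b)$.

By Theorem \ref{fano}, $R\pi_*\Theta$ is the derived direct image of $\E$ under $\bar\sJ\to B$. Proposition \ref{amp}(1) and the theorem on formal functions show that $P_b$ lies in degrees $\le\delta$. Suppose that $\mathcal C_b$ is nodal and singular. Then the $\vartheta_F$ generate $\E$ along $\sJ_b$, by Proposition \ref{rank}. So in this case $P_b$ lies in degrees $\le\delta-1$, by Proposition \ref{amp}(2).

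Let $m$ be the dimension of the fibres of $\sU_\omega\to B$. The dual of $R\pi_*\Theta$ is $R\pi_*(\omega_{\sZ_\omega/B}\otimes\Theta^{-1})[m]$. Since $\sZ_\omega$ has rational singularities, the Grauert--Riemenschneider theorem gives $R^i\psi_*\omega_{\sZ_\omega}=0$ for $i>0$. So this dual lies in degrees $\le0$, and $P_b$ lies in degrees $\ge0$.

Suppose that $\mu-\delta\le1$. Apply Proposition \ref{rank} to the dual data. We may move the bundles to semistable ones, by irreducibility. Then the composite of $\V^*_b\to{\rm H}^0(P_b)$ with evaluation at finitely many bundles is injective. If $\mathcal C_b$ is smooth, the map $\V^*_b\to P_b$ is therefore an isomorphism, since the dimensions agree.

Let $\sK$ be the cone of $\V^*\to R\pi_*\Theta$. We have shown that $\sK\otimes^L\C(b)$ is zero if $\mathcal C_b$ is smooth. Otherwise it lies in the degrees
$$\begin{cases}[0,\delta-1]&\text{if }\mu=\delta,\\ [0,\delta]&\text{if }\mu=\delta+1,\\ [-1,\delta]&\text{if }\mu\ge\delta+2.\end{cases}$$
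In all cases, $\sK$ is represented near $b$ by a complex of free modules of length less than $\mu$.

Suppose that $\sK\ne0$, and let $b$ be a general point of a component of its support. That component has codimension at least $\mu$. At its generic point, $\sK$ has cohomology of finite length, while the length of the complex is smaller than the dimension of the regular local ring. This contradicts the acyclicity lemma of Peskine and Szpiro together with the Auslander--Buchsbaum formula.
\end{proof}

\begin{thm}\label{main}
The variety $(\sU_\omega)_{\rm red}$ has rational singularities and is flat over $B$. Its scheme-theoretic fibres are the varieties $\sU_{\mathcal C_b,\,\omega}$, and they are Cohen--Macaulay. For every fibre $C=\mathcal C_b$,
$${\rm H}^i(\sU_{C,\,\omega},\Theta_{\sU_{C,\,\omega}})=0\quad(i>0),\qquad\dim{\rm H}^0(\sU_{C,\,\omega},\Theta_{\sU_{C,\,\omega}})=D_g(r,d,\omega).$$
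The space of sections is spanned by the $\vartheta_F$ with $\det F=L'$.
\end{thm}

\begin{proof}
Let $\sU'={\rm Spec}\,\psi_*\sO_{\sZ_\omega}$, which is the normalization of $(\sU_\omega)_{\rm red}$. Multiplying $k$ and all weights by $j$ preserves the moduli spaces and replaces $\Theta$ by $\Theta^j$. So Proposition \ref{dual} shows that $R\pi_*\Theta^j$ is a vector bundle in degree zero for every $j\ge1$.

Taking $j\gg0$, we find that $R^i\psi_*\sO_{\sZ_\omega}=0$ for $i>0$ and that $\sU'$ is flat over $B$. By Theorem \ref{fano}, $\sU'$ then has rational singularities, so its fibres are Cohen--Macaulay. By base change, for all $j\ge1$ the bundle $\Theta^j$ has no higher cohomology on $\sU'_b$, and its sections are spanned by determinantal ones. For $j=1$ the space of sections is $\V_b^*$, which has dimension $D_g(r,d,\omega)$.

The determinantal sections come from $(\sU_\omega)_b$. Taking $j\gg0$ again, we see that the finite surjection $\sU'\to\sU_\omega$ is a closed immersion on every fibre. Hence it is a closed immersion, and $\sU'=(\sU_\omega)_{\rm red}$.

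It remains to show that the fibres are reduced. By Lemma \ref{points}, every torsion free sheaf becomes stable once suitable flags are added. Over the stable locus, the Quot scheme with flags is a principal bundle over the moduli space. Applying what we have proved to such data, we see that $\fX_{\rm red}$ is Cohen--Macaulay. The locus $\fB$ is smooth over $B$ and dense in every fibre. So $\fX_{\rm red}\to B$ is flat with reduced fibres. In characteristic zero, GIT quotients commute with base change, and therefore $\sU'_b$ is reduced. Thus $\sU'_b=\sU_{\mathcal C_b,\,\omega}$.
\end{proof}

Theorem \ref{thm1.2} is contained in Theorem \ref{main}. Theorem \ref{thm1.1} follows from Theorem \ref{main} and the evaluation of $D_g(r,d,\omega)$ for smooth curves in \cite[Theorem 4.3]{SZ}.

\renewcommand\refname{References}
\end{document}
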